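\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\pat}{{\partial}}
\newcommand{\bpat}{{\bar{\partial}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{Heat kernels of singularities by a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fan and Fang that represents the heat kernel of a quasi-homogeneous singularity by a convergent parametrix series. The coefficients of the parametrix are polynomials, and a count of their weighted degrees takes the place of the derivative estimates. One integration by parts then identifies the sum of the series with the kernel of the heat semigroup, which gives smoothness and uniqueness together. The proof works for a parametrix of any order.
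\end{abstract}

\maketitle

\section{Introduction}

This article concerns the heat equation of the Landau-Ginzburg (LG) model $(\C^n,f)$, where $f$ is a non-degenerate quasi-homogeneous polynomial.

The Hamiltonian of the model is the Laplacian $\Delta_f$ of $\bpat+\pat f\wedge$. It is a matrix Schr\"odinger operator with an unbounded potential. Fan and Fang \cite{FF} defined torsion type invariants of $f$ from its spectrum, and the analytic basis of their work is a construction of the heat kernel of $L=\pat_t+\Delta_f$. Our purpose is to simplify the proof of that result.

Write $q_1,\dots,q_n$ for the weights of $f$, and put
$$
q_M=\max_i q_i,\qquad q_m=\min_i q_i,\qquad \delta=\frac{1-3(q_M-q_m)}{3(1-q_M)}.
$$
Let $\E_0$ be the Euclidean heat kernel. Let $P_k$ be the parametrix of \cite{FF}, recalled in (\ref{eq:Pk}) below, and set $R_k=LP_k$, $P^0_k=P_k$ and $P_k^i=P_k^{i-1}*R_k$.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
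Suppose that $q_M-q_m<\frac13$. For every $T>0$ and every integer $k\ge0$, the series
$$
P(\z,\w,t)=\sum_{i=0}^\infty(-1)^iP^i_k(\z,\w,t)
$$
converges absolutely on $\C^n\times\C^n\times(0,T]$. Its sum is $C^\infty$ in $(\z,\w,t)$ and is the unique heat kernel of $\pat_t+\Delta_f$. Moreover, $|P-P_k|\le Ct^{\delta(k+1)}\E_0$.
\end{thm}

This contains \cite[Theorem 1.1]{FF}, which assumes $k>(3l_0+n+1+2\sum_iq_i)/\delta$ and obtains $2l_0$ derivatives in $\z$ and $l_0$ derivatives in $t$. No uniqueness class is specified there. Ours, given in Definition \ref{df:heat}, includes both the $L^2$ class and the bounded class.

The proof has two steps. First, the $j$-th coefficient of $P_k$ is a polynomial of weighted degree at most $j(\frac43-2q_m)$, whereas the averaged potential grows with weighted degree at least $2(1-q_M)$. The condition $q_M-q_m<\frac13$ says exactly that $\frac43-2q_m<2(1-q_M)$. It follows that $|R_k|\le Ct^{\delta(k+1)-1}\E_0$, and the series is summed by the Beta integral. Second, pairing an arbitrary solution of $Lu=0$ with the parametrix expresses that solution through $P$. This proves uniqueness, and for $u=e^{-t\Delta_f}\phi$ it shows that $P$ is the kernel of the semigroup, which is smooth. No convolution is ever differentiated.

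\begin{rem}
Beyond calculus we use only the Friedrichs extension, the spectral theorem, interior elliptic regularity and the Sobolev embedding. They enter through Lemma \ref{lm:smooth}, a general fact that involves neither the weights nor the series. No lemma of \cite{FF} is used.
\end{rem}

Section 2 describes earlier work. Section 3 contains the notation and three elementary lemmas, and Section 4 proves Theorem \ref{thm:intro}. Section 5, which is not needed for that proof, integrates the remainder over the diagonal and removes the condition on the weights.

\section{Background}

The operator $\Delta_f$ comes from the $tt^*$ geometry of Cecotti and Vafa \cite{CV}, and its spectral and Hodge theory were developed by Fan \cite{Fa}. The parametrix used here, including the factor built from the mean value of the potential along a segment, is that of Fan and Fang \cite{FF}. They construct majorants for all derivatives of its coefficients, follow these majorants under a time dependent rescaling, and then estimate derivatives of the iterated convolutions. Tang \cite[Appendix A]{Ta} reworked their argument under the same weight condition and extended it to deformations of $f$. Fucci \cite{Fu} studied scalar radial polynomial potentials with a related parametrix, using Duhamel's formula and the fact that the coefficients are polynomials. Tang and Yan \cite{TY} have recently carried out a small time analysis for homogeneous families in their work on the LG/CY correspondence at genus one.

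The closest earlier simplification is due to Dai and Yan \cite{DY}. They treat Witten Laplacians on manifolds of bounded geometry, under tameness conditions that need no restriction on $q_M-q_m$. They bound the coefficients by powers of the supremum of the potential along a geodesic, using an induction on derivative estimates. This supremum is then absorbed by the exponential factor. Convolutions of the cut off parametrix are controlled by the Li-Yau parabolic distance, which is compared with the Agmon distance. Their method allows curvature and gives an exponentially decaying remainder, neither of which we pursue. For Theorem \ref{thm:intro}, the degree count replaces the first of these steps, and one scaling argument replaces the second. Cutting off the parametrix and introducing the two distances become unnecessary, because our bound on $R_k$ contains the exact Gaussian $\E_0$.

The remaining ideas are classical. The iteration is Levi's method, and uniqueness by pairing with a solution of the adjoint equation is Holmgren's; see \cite[Chapter 2]{BGV} for both on closed manifolds. Lemma \ref{lm:growth} is a two-point version of the growth estimate of Fan, Jarvis and Ruan \cite{FJR} used in \cite{FF}.

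\section{Preliminaries}

\subsection{Basic notation}

Quasi-homogeneity means that $f(\lambda\cdot\z)=\lambda f(\z)$ for $\lambda>0$, where $\lambda\cdot\z=(\lambda^{q_1}z_1,\dots,\lambda^{q_n}z_n)$ and $q_i>0$. Non-degeneracy means that $0$ is an isolated critical point and that no monomial $z_iz_j$ with $i\ne j$ occurs in $f$. By scaling, $0$ is then the only critical point. Since the $z_i$-axis is not critical, $f$ contains a monomial $z_i^bz_j$ with $b\ge1$, and either $j=i$ or $b\ge2$. Hence $q_i\le\frac12$.

We regard forms as vector valued functions on $\C^n=\mathbb R^{2n}$. The real gradient $\nabla$ and the Laplacian $\Delta$ always act on $\z$. In the normalization of \cite[Section 5]{FF},
$$
\Delta_f=-\Delta+V+B,\qquad V=\sum_i|\pat_if|^2,
$$
$$
B=-\sum_{\mu,l}\big(\pat_\mu\pat_lf\;\iota_{\pat_{\bar\mu}}\,dz^l\wedge{}+\overline{\pat_\mu\pat_lf}\;\iota_{\pat_{\mu}}\,d\bar z^l\wedge{}\big).
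$$
We need only that $B$ is Hermitian and that its entries are linear combinations of second derivatives of $f$ and their conjugates.

Fix $T>0$. Constants $C,c>0$ may depend on $f$, $T$ and the indices involved, but never on $\z,\w,t$. A \emph{kernel} is a continuous matrix valued function $F$ on $\C^n\times\C^n\times(0,T]$, and $|F|$ is its pointwise operator norm. We write $F(t)$ and $F(t)^*$ for the integral operators given by $F(\z,\w,t)$ and $F(\w,\z,t)^*$. Convolution is defined by
$$
(F*G)(\z,\w,t)=\int_0^t\!\int_{\C^n}F(\z,\x,t-\tau)\,G(\x,\w,\tau)\,d\x\,d\tau .
$$
Let $X$ be the Banach space of forms with $\|u\|_X=\int|u|e^{-|\z|}d\z<\infty$. It contains $L^2$ and $L^\infty$ continuously.

\begin{df}\label{df:heat}
A \emph{solution} is a map $u\in C([0,T],X)$ which, for $t>0$, is $C^2$ in $\z$ and $C^1$ in $t$ and satisfies $Lu=0$. A kernel $K$ is a \emph{heat kernel} if, for every $\phi\in C_c^\infty$, the formulas $u(t)=K(t)\phi$ and $u(0)=\phi$ define a solution.
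\end{df}

Some growth condition is needed for uniqueness even for the flat heat equation. A classical solution lies in $C([0,T],X)$ if it is continuous in $L^2$ up to $t=0$, or if it is bounded and attains its initial value pointwise.

\subsection{Three elementary lemmas}

\subsubsection*{\underline{Mean value of the potential}}

For a polynomial $p(\z,\w)$ in the real coordinates and an integer $j\ge1$, put
$$
(M_jp)(\z,\w)=\int_0^1s^{j-1}p(\w+s(\z-\w),\w)\,ds .
$$
Integrating $\frac{d}{ds}[s^jp(\w+s(\z-\w),\w)]$ over $[0,1]$ shows that $M_j$ is the inverse of $j+(\z-\w)\cdot\nabla$ on polynomials. The mean value of $V$ on the segment from $\w$ to $\z$ is $g=M_1V$. Thus
\begin{equation}\label{eq:g}
g+(\z-\w)\cdot\nabla g=V(\z),\qquad g(\z,\z)=V(\z).
\end{equation}

Give the real and imaginary parts of both $z_i$ and $w_i$ the weight $q_i$. Let $\deg p$ be the largest weighted degree of a monomial in the entries of $p$, with $\deg0=-\infty$. Degrees are subadditive under products, each derivative lowers the degree by at least $q_m$, and $M_j$ does not raise it. Since $\pat_if$ is weighted homogeneous of degree $1-q_i$, we have
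\begin{equation}\label{eq:deg}
\deg B\le1-2q_m,\qquad \deg g\le2-2q_m .
\end{equation}

\begin{lm}\label{lm:growth}
If $m\ge0$ and $\deg p\le m$, then $|p|\le C_p(1+g)^{m/(2-2q_M)}$ on $\C^n\times\C^n$.
\end{lm}

\begin{proof}
The function $g$ vanishes only at $(0,0)$, so $g\ge c$ on the unit sphere of $\C^n\times\C^n$. For $\xi$ on this sphere and $\lambda\ge1$, the homogeneity of the $\pat_if$ gives
$$
g(\lambda\cdot\xi)\ge\lambda^{2-2q_M}g(\xi)\ge c\lambda^{2-2q_M},\qquad\text{while}\qquad |p(\lambda\cdot\xi)|\le C_p\lambda^m .
$$
The points $\lambda\cdot\xi$ cover the exterior of the unit ball, and $p$ is bounded on the ball.
\end{proof}

\subsubsection*{\underline{Gaussian bounds}}

Let $\E_0(\z,\w,t)=(4\pi t)^{-n}e^{-|\z-\w|^2/4t}$. Since $e^{-|\w|}\le e^{-|\z|}e^{|\z-\w|}$,
\begin{equation}\label{eq:weight}
\int_{\C^n}\E_0(\z,\w,t)e^{-|\w|}d\w\le Ce^{-|\z|}\qquad(0<t\le T).
\end{equation}
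In particular, if $|F(\cdot,\cdot,t)|\le A\,\E_0(\cdot,\cdot,t)$, then $F(t)^*$ has norm at most $CA$ on $X$.

\begin{lm}\label{lm:conv}
Let $\beta,\gamma>0$. If kernels $F,G$ satisfy $|F|\le\frac{t^{\beta-1}}{\Gamma(\beta)}\E_0$ and $|G|\le\frac{t^{\gamma-1}}{\Gamma(\gamma)}\E_0$, then $F*G$ is a kernel and $|F*G|\le\frac{t^{\beta+\gamma-1}}{\Gamma(\beta+\gamma)}\E_0$.
\end{lm}

\begin{proof}
Substitute $\tau=st$. For $0<s<1$, the $\x$-integral is continuous in $(\z,\w,t)$ because of the Gaussian decay. By the semigroup property of $\E_0$, it is bounded by
$$
\frac{(1-s)^{\beta-1}s^{\gamma-1}}{\Gamma(\beta)\Gamma(\gamma)}\,t^{\beta+\gamma-2}\E_0(\z,\w,t).
$$
The Beta integral gives the estimate, and dominated convergence gives continuity.
\end{proof}

By Fubini's theorem, convolution is associative on kernels with such bounds.

\subsubsection*{\underline{Smoothness of the semigroup}}

The following fact is standard.

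\begin{lm}\label{lm:smooth}
Let $H$ be a self-adjoint extension of $\Delta_f|_{C_c^\infty}$ in $L^2$ that is bounded below. Then $e^{-tH}$ has an integral kernel $K$, which is $C^\infty$ for $t>0$ and satisfies $K(\z,\w,t)=K(\w,\z,t)^*$. It is a heat kernel.
\end{lm}

\begin{proof}
By the spectral theorem, each $H^je^{-tH}$ is bounded and depends smoothly on $t>0$. On any ball $\Omega$, interior elliptic regularity \cite[Chapter 5]{Tay} gives $\|u\|_{W^{2j,2}(\Omega)}\le C_{\Omega,j}\sum_{i\le j}\|H^iu\|_{L^2}$ for $u$ in the domain of $H^j$. By the Sobolev embedding, the evaluation map $\kappa_{\z,t}:u\mapsto(e^{-tH}u)(\z)$ is therefore bounded on $L^2$ and smooth in $(\z,t)$ in norm. Since $e^{-tH}=e^{-tH/2}(e^{-tH/2})^*$, its kernel is $K(\z,\w,t)=\kappa_{\z,t/2}\,\kappa_{\w,t/2}^*$. Finally, $e^{-tH}\phi$ solves $Lu=0$ and belongs to $C([0,T],L^2)$.
\end{proof}

\section{Expansion of the heat kernel for small time}

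In this section $q_M-q_m<\frac13$, so that $0<\delta<1$. We fix $k\ge0$ and put $a=\delta(k+1)$.

\subsection{The parametrix}

Let $\E_1=e^{-tg}$, and define
$$
A_1=-\Delta+B(\z),\qquad A_2=\Delta g+2\nabla g\cdot\nabla,\qquad A_3=-|\nabla g|^2 .
$$
For any smooth matrix function $U(\z,\w,t)$, the product rule and (\ref{eq:g}) give
$$
L(\E_0\E_1U)=\E_0\E_1\big(\pat_t+t^{-1}(\z-\w)\cdot\nabla+A_1+tA_2+t^2A_3\big)U .
$$
Accordingly, set $U_0=I$, $U_j=0$ for $j<0$, and
\begin{equation}\label{eq:U}
U_j=-M_j(A_1U_{j-1}+A_2U_{j-2}+A_3U_{j-3})\qquad(j\ge1).
\end{equation}
These are the coefficients of \cite[Section 5.1]{FF}. They are chosen to cancel all powers of $t$ below $t^k$, so that
\begin{equation}\label{eq:Pk}
P_k=\E_0\E_1\sum_{j=0}^kt^jU_j,\qquad
R_k=LP_k=\E_0\E_1\sum_{\substack{0\le j\le k,\ 1\le r\le3\\ j+r>k}}t^{j+r-1}A_rU_j .
\end{equation}

\subsection{Convergence of the series}

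\subsubsection*{\underline{Estimate of the coefficients}}

\begin{lm}\label{lm:U}
For $j\ge0$ and $1\le r\le3$,
\begin{equation}\label{eq:Ubound}
|U_j|\le C(1+g)^{(1-\delta)j},\qquad |A_rU_j|\le C(1+g)^{(1-\delta)(j+r)} .
\end{equation}
\end{lm}

\begin{proof}
Put $\sigma=\frac43-2q_m=(1-\delta)(2-2q_M)$. By (\ref{eq:deg}), the operators $A_1$, $A_2$, $A_3$ raise degrees by at most
$$
1-2q_m\le\sigma,\qquad 2-4q_m\le2\sigma,\qquad 4-6q_m=3\sigma,
$$
respectively. Induction on (\ref{eq:U}) shows that $U_j$ is a polynomial with $\deg U_j\le j\sigma$, and so $\deg A_rU_j\le(j+r)\sigma$. Now apply Lemma \ref{lm:growth}.
\end{proof}

\subsubsection*{\underline{Estimate of the remainder and its convolutions}}

For $m\ge0$ and $0<t\le T$,
$$
t^m(1+g)^{(1-\delta)m}e^{-tg/2}=t^{\delta m}(t+tg)^{(1-\delta)m}e^{-tg/2}\le Ct^{\delta m}.
$$
Applying this to each term of (\ref{eq:Pk}), with $m=j$ or $m=j+r\ge k+1$, we get
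\begin{equation}\label{eq:PR}
|P_k|\le C\E_0e^{-tg/2},\qquad |R_k|\le Ct^{a-1}\E_0e^{-tg/2}.
\end{equation}
Let $R^i_k$ be the $i$-fold convolution power of $R_k$, so that $P_k^i=P_k*R_k^i$ for $i\ge1$. Since $g\ge0$, Lemma \ref{lm:conv} gives a constant $C$, independent of $i$, such that
\begin{equation}\label{eq:iter}
|R^i_k|\le\frac{C^it^{ia-1}}{\Gamma(ia)}\E_0,\qquad |P^i_k|\le\frac{C^{i+1}t^{ia}}{\Gamma(ia+1)}\E_0 .
\end{equation}
Hence $\sum(-1)^iP_k^i/\E_0$ converges absolutely and uniformly. It follows that $P=\sum(-1)^iP_k^i$ is a kernel, and that
\begin{equation}\label{eq:P}
|P|\le C\E_0,\qquad |P-P_k|\le Ct^a\E_0 .
\end{equation}

\subsection{Identification of the sum}

\begin{prop}\label{prop:rep}
Every solution $u$ satisfies $u(t)=P(t)^*u(0)$ for $0<t\le T$.
\end{prop}

\begin{proof}
Fix $t$ and $\psi\in C_c^\infty$, and put $v(s)=P_k(s)\psi$. Write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. For $0<s_1<s_2<t$ we have
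\begin{equation}\label{eq:green}
\langle u(t-s),v(s)\rangle\Big|_{s=s_1}^{s=s_2}=\int_{s_1}^{s_2}\langle u(t-s),Lv(s)\rangle\,ds .
\end{equation}
Indeed, for $\chi(\eta\z)v$ in place of $v$, where $\chi\in C_c^\infty$ equals $1$ near $0$, this is integration by parts. We may let $\eta\to0$, because $v$ and its derivatives have Gaussian decay in $\z$, uniformly for $s\in[s_1,s_2]$.

By (\ref{eq:weight}) and (\ref{eq:PR}), for all $s\in(0,t]$,
$$
|v(s)|\le C_\psi e^{-|\z|},\qquad |Lv(s)|=|R_k(s)\psi|\le C_\psi s^{a-1}e^{-|\z|}.
$$
Also $v(s)\to\psi$ pointwise as $s\to0$, because $P_k/\E_0$ extends continuously to time $0$ with value $I$. Since $u\in C([0,T],X)$, dominated convergence lets us take $s_1\to0$ and $s_2\to t$ in (\ref{eq:green}). As $\psi$ is arbitrary, the result is
$$
u(t)=P_k(t)^*u(0)-\int_0^tR_k(s)^*u(t-s)\,ds .
$$
Substituting this identity into itself repeatedly gives
$$
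u(t)=\sum_{i=0}^{N-1}(-1)^iP_k^i(t)^*u(0)+(-1)^N\int_0^tR_k^N(s)^*u(t-s)\,ds .
$$
By (\ref{eq:weight}) and (\ref{eq:iter}), as $N\to\infty$ the sum tends to $P(t)^*u(0)$ in $X$ and the last term tends to $0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $f$ be non-degenerate and quasi-homogeneous with $q_M-q_m<\frac13$, and let $T>0$ and $k\ge0$. Then $P=\sum_{i\ge0}(-1)^iP_k^i$ converges absolutely on $\C^n\times\C^n\times(0,T]$, is $C^\infty$, and is the unique heat kernel of $\pat_t+\Delta_f$. It satisfies $|P-P_k|\le Ct^{\delta(k+1)}\E_0$.
\end{thm}

\begin{proof}
Convergence and the estimate are contained in (\ref{eq:iter}) and (\ref{eq:P}). Since $B=A_1U_0$, the bound (\ref{eq:Ubound}) at $\w=\z$ gives $|B|\le C(1+V)^{1-\delta}$, so $V+B\ge-C$. Thus $\Delta_f$ is symmetric and bounded below on $C_c^\infty$. It therefore has a self-adjoint extension $H$ that is bounded below, namely the Friedrichs extension \cite[Theorem X.23]{RS}. Let $K$ be the smooth heat kernel given by Lemma \ref{lm:smooth}.

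If $K'$ is any heat kernel, Proposition \ref{prop:rep} gives $K'(t)\phi=P(t)^*\phi$ for all $\phi\in C_c^\infty$. By continuity, $K'(\z,\w,t)=P(\w,\z,t)^*$ everywhere. Hence there is only one heat kernel, namely $K$. Finally $P(\z,\w,t)=K(\w,\z,t)^*=K(\z,\w,t)$, so $P$ is that kernel and is smooth.
\end{proof}

\section{Heat trace and general weights}

The factor $e^{-tg/2}$ in (\ref{eq:PR}) was not used above. It makes the remainder integrable on the diagonal, as the study of heat traces requires.

\begin{crl}\label{crl:trace}
In the setting of Theorem \ref{thm:main}, the operator $e^{-tH}$ is of trace class. If $a=\delta(k+1)>n$, then $\int_{\C^n}|P-P_k|(\z,\z,t)\,d\z\le Ct^{a-2n}$, and
$$
\Tr e^{-tH}=(4\pi t)^{-n}\sum_{j=0}^kt^j\int_{\C^n}e^{-tV(\z)}\tr U_j(\z,\z)\,d\z+O(t^{a-2n}).
$$
\end{crl}

\begin{proof}
Take $k$ with $a>n$. Since $\deg|\w|^2\le2q_M\le2-2q_M$, Lemma \ref{lm:growth} gives $g(\x,\w)\ge c|\w|^2-1$. Summing the series gives $P-P_k=-P*R_k$. By (\ref{eq:PR}) and (\ref{eq:P}),
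$$
|P-P_k|(\z,\w,t)\le C\E_0(\z,\w,t)\int_0^ts^{a-1}e^{-cs|\w|^2/2}ds .
$$
The integral over $\z=\w$ is at most $Ct^{-n}\int_0^ts^{a-n-1}ds\le Ct^{a-2n}$. By (\ref{eq:PR}), $P_k$ is also integrable on the diagonal. It remains to note that
$$
\Tr e^{-tH}=\|e^{-tH/2}\|_{HS}^2=\int\tr(\kappa_{\z,t/2}\kappa_{\z,t/2}^*)\,d\z=\int\tr P(\z,\z,t)\,d\z .\qedhere
$$
\end{proof}

The weight condition was used only to obtain (\ref{eq:Ubound}) with $0<\delta<1$. For general weights one can replace Lemma \ref{lm:U} by a bound of the type found by Dai and Yan \cite[Section 3]{DY}, to whom the removal of the condition is due. We include the argument. Put
$$
\epsilon=\frac{1-2(q_M-q_m)}{3(1-q_M)},\qquad\text{so that}\qquad \frac{1-2q_m}{2-2q_M}=1-\frac32\epsilon .
$$
Since $0<q_m\le q_M\le\frac12$, we always have $0<\epsilon\le\frac23$.

\begin{thm}
With $\epsilon$ in place of $\delta$, Theorem \ref{thm:main} and Corollary \ref{crl:trace} hold for every non-degenerate quasi-homogeneous polynomial.
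\end{thm}

\begin{proof}
It suffices to prove (\ref{eq:Ubound}) with $\epsilon$ in place of $\delta$. Let $\rho(\z,\w)\ge1$ be the maximum of $(1+V)^{(1-\epsilon)/2}$ on the segment from $\w$ to $\z$. On polynomials of bounded degree on $[0,1]$, the maximum norm and the $L^1$ norm are equivalent. Hence $\rho^2\le C(1+g)^{1-\epsilon}$.

Say that a polynomial $p$ has order $m\ge0$ if $|D^\alpha_\z p|\le C_\alpha\rho^{m+|\alpha|}$ for all real derivatives $D^\alpha_\z$. Orders add under products, and a derivative adds $1$. The operators $M_j$ preserve orders, because $\rho$ does not increase on passing to a subsegment.

Every derivative of $f$ of order at least two has degree at most $1-2q_m$. By Lemma \ref{lm:growth} on the diagonal, it is bounded by $C(1+V)^{1-3\epsilon/2}\le C\rho^2$. Its product with a first derivative of $f$ is bounded by $C(1+V)^{3(1-\epsilon)/2}\le C\rho^3$. So $B$ has order $2$, and by the Leibniz rule $\nabla V$ has order $3$, as does $\nabla g=M_2\nabla V$. Therefore $A_r$ raises orders by at most $2r$. By induction on (\ref{eq:U}), $U_j$ has order $2j$ and $A_rU_j$ has order $2(j+r)$, which gives the required bounds.
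\end{proof}

\end{document}
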